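\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{main}[definition]{Main Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\smallskip\noindent\underline{#1}}

\begin{document}
\title{Magnus extensions for left-orderable groups\\ and for cyclically pinched amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}
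\maketitle

\begin{abstract}
A group has the Magnus property if each of its elements is determined, up to conjugation and inversion, by its normal closure. C.~Feldkamp proved that for an indicable and locally indicable group $G$ and any group $C$, the group $(G\ast_{u=[a,b]}F(a,b))\times C$ has this property exactly when $G\times C$ has it. We extend his theorem to all left-orderable groups $G$ and replace indicability by a necessary and sufficient condition. We also treat amalgams of two free products of locally indicable groups along arbitrary words that are not proper powers. In particular, every amalgam of two free groups over a maximal cyclic subgroup has the Magnus property, which answers a question of O.~Bogopolski and K.~Sviridov. The main tool is an extension of M.~Edjvet's theorem on free products from locally indicable to left-orderable factors.
\end{abstract}

\setcounter{tocdepth}{2}
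\tableofcontents

\section{Introduction}

Let $\ncl{r}_G$ denote the normal closure of an element $r$ in a group $G$, and write $r\sim s$ if $r$ and $s$ are conjugate. The group $G$ has the \emph{Magnus property} if $\ncl{r}_G=\ncl{s}_G$ implies $r\sim s^{\pm1}$. W.~Magnus established this for free groups \cite{Mag}. For closed surface groups it is due to O.~Bogopolski \cite{Bog} and J.~Howie \cite{How04} in the orientable case, and to Bogopolski and K.~Sviridov \cite{BS} and C.~Feldkamp \cite{Fel17} in the non-orientable case. A theorem of M.~Edjvet \cite{Edj} shows that the property passes to free products of locally indicable groups. Here a group is \emph{indicable} if it maps onto $\Z$, and \emph{locally indicable} if all its non-trivial finitely generated subgroups do. With $[a,b]=a^{-1}b^{-1}ab$, the results on surfaces were generalized as follows.

\begin{theorem}[Feldkamp {\cite[Main Theorem 1.1]{Fel20}}]\label{thmFel}
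Let $G$ be locally indicable, $1\neq u\in G$, and let $C$ be a group. If $C\neq\{1\}$, assume also that $G$ is indicable. Then $(G\ast_{u=[a,b]}F(a,b))\times C$ has the Magnus property if and only if $G\times C$ has it.
\end{theorem}

This theorem restricts both the group $G$ and the amalgamated word. The two restrictions correspond to two problems in \cite{BS}. Problem~(4) asks whether the Magnus property passes to free products of torsion-free groups. Problem~(1) asks whether it holds for all amalgams of two free groups over a maximal cyclic subgroup.

There has been recent progress on the Freiheitssatz in both directions. L.~Chen and Y.~Lodha proved it for free products of left-orderable groups \cite{CL}, and A.~Gonz\'alez, T.~Mittal and A.~Wood added asphericity, subword and spelling theorems \cite{GMW}. Left-orderable groups lie strictly between locally indicable and torsion-free groups. Feldkamp proved a Freiheitssatz for the amalgams of Problem~(1) in \cite{Fel24}. To our knowledge, the Magnus property has remained open in both settings. Our main result is the following.

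\begin{main}\label{main}
Let $H=G\ast_{u=w}B$ be an amalgamated product of one of the following two types.
\begin{itemize}
\item[$(i)$] The group $G$ is left-orderable, $u\neq1$, $B=F(a,b)$ and $w=[a,b]$.
\item[$(ii)$] We have $G=G_1\ast G_2$ and $B=B_1\ast B_2$ with locally indicable factors, and $u$, $w$ are cyclically reduced of length at least $2$ and are not proper powers.
\end{itemize}
Then, for every group $C$, the group $H\times C$ has the Magnus property if and only if $G\times C$ and $B\times C$ have it. For type $(i)$, one may replace $B\times C$ by $\Z\times C$.
\end{main}

The condition on $\Z\times C$ is empty for $C=\{1\}$. It follows from the condition on $G\times C$ if $G$ is indicable (see Lemma~\ref{lemdirect}). So type $(i)$ contains Theorem~\ref{thmFel}. Type $(ii)$ solves Problem~(1).

\begin{corollary}\label{corpinched}
Let $G$ and $B$ be free groups and let $U$ be a maximal cyclic subgroup of both. Then $G\ast_UB$ has the Magnus property.
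\end{corollary}

In Section~\ref{secfree} we solve Problem~(4) for left-orderable groups. The result is of independent interest. It generalizes Edjvet's theorem and its version with a direct factor in \cite{Fel20}.

\begin{theorem}\label{thmfree}
Let $X$ be the free product of at least two non-trivial left-orderable groups $X_j$ $(j\in J)$.
\begin{itemize}
\item[$(a)$] If $r\in X$ is not conjugate into a factor and $\ncl{r}_X=\ncl{s}_X$, then $r\sim s^{\pm1}$.
\item[$(b)$] For every group $C$, the group $X\times C$ has the Magnus property if and only if $\Z\times C$ and all $X_j\times C$ have it.
\end{itemize}
\end{theorem}

Edjvet's induction along epimorphisms onto $\Z$ is not available here. We start instead from the relative stackings of \cite{CL}, which go back to L.~Louder and H.~Wilton \cite{LW}, and from pictures with oriented arcs as in \cite{DH,CL,GMW}. The new step is to show that an element of $\ncl{r}$ which is not conjugate to a power of the root of $r$ must cross the stacking of that root in both directions. We then deform the action so that both elements are stacked, one inside the other.

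Section~\ref{secmain} proves Main Theorem~\ref{main}. It follows the scheme of \cite{Mag,BS,Fel20}, but with $\Z$ replaced by a left-orderable quotient of $H$ that depends on $r$. This is what allows arbitrary words in type $(ii)$.

Section~\ref{secapp} contains applications and examines the hypotheses. In type $(i)$, the condition on $\Z\times C$ cannot be dropped, $[a,b]$ cannot be replaced by an arbitrary word, and $G$ cannot be allowed to have torsion. We do not settle the case of torsion-free $G$, but we show that it would imply Levin's conjecture on equations over groups. We also do not know whether left-orderable factors suffice in type $(ii)$.

\section{Free products, direct products and the Magnus property}\label{secfree}

All actions are on the right, and an \emph{ordered $E$-set} is a totally ordered set on which $E$ acts preserving the order. We use the following standard facts (see \cite{DNR}). Locally indicable groups are left-orderable. The class of left-orderable groups is closed under subgroups, extensions, free products and direct limits. Every countable ordered $E$-set embeds equivariantly into $\R$, for some action of $E$ by increasing homeomorphisms. For the conjugacy theorems in amalgams and HNN extensions we refer to \cite[Theorem 4.6]{MKS} and \cite[Section IV.2]{LS}.

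\subsection{Direct products}

\begin{definition}
Let $x$ be an element of a group $X$. A \emph{consequence of $x$ of degree $d$} is a product of conjugates of $x^{\pm1}$ whose exponents add up to $d$. These products form the coset $x^d[x,X]$. Let $n_X(x)$ be the order of $x$ modulo $[x,X]$, where $0$ stands for infinite order. We put
\[
\Sigma(X):=\{n_X(x)\mid x\in X,\ x\not\sim x^{-1}\}.
\]
\end{definition}

Thus $n_X(x)=0$ means that each consequence of $x$ has only one degree. In that case distinct powers of $x$ are not conjugate, and
\begin{equation}\label{eqdeg}
\text{if $x^j$ is a consequence of $x^k$ of degree $d$, then $j=kd$.}
\end{equation}
The next criterion is essentially due to B.~Klopsch and B.~Kuckuck \cite[Section 2]{KK}.

\begin{lemma}\label{lemdirect}
The group $X\times C$ has the Magnus property if and only if $X$ and $C$ have it and $\gcd(m,n)\notin\{1,2\}$ for all $m\in\Sigma(X)$ and $n\in\Sigma(C)$.
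\end{lemma}

\begin{proof}
The Magnus property passes to direct factors, so assume that $X$ and $C$ have it. After conjugation and inversion, two elements with the same normal closure are equal or have the form $(x,c)$, $(x,c^{-1})$. Such a pair is conjugate up to inversion exactly if $x\sim x^{-1}$ or $c\sim c^{-1}$. The consequences of $(x,c)$ of degree $d$ form the set $x^d[x,X]\times c^d[c,C]$. Hence the pair has the same normal closure exactly if some $d$ satisfies $d\equiv1 \bmod n_X(x)$ and $d\equiv-1\bmod n_C(c)$. This means that the greatest common divisor of the two moduli is $1$ or $2$.
\end{proof}

Note that $\Sigma(\Z)=\{0\}$, and that $0\in\Sigma(X)$ whenever $X$ is indicable.

\begin{lemma}\label{lemtransfer}
Let $X_j$ $(j\in J)$ be subgroups of a group $X$ with the following properties.
\begin{itemize}
\item[$(1)$] Elements of $X_j$ that are conjugate in $X$ are conjugate in $X_j$, and $n_X=n_{X_j}$ on $X_j$.
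\item[$(2)$] There are elements that are not conjugate into any $X_j$, and $n_X$ vanishes on all of them.
\item[$(3)$] If all $X_j$ have the Magnus property, then so does $X$.
\end{itemize}
Then $X\times C$ has the Magnus property if and only if $\Z\times C$ and all $X_j\times C$ have it.
\end{lemma}

\begin{proof}
The converse of (3) follows from (1). By (1) and (2) we have $\Sigma(X)=\{0\}\cup\bigcup_j\Sigma(X_j)$. Now apply Lemma~\ref{lemdirect}.
\end{proof}

\subsection{Relative stackings and walks}

In this subsection $V$ is a countable left-orderable group and $E=V\ast\langle t\rangle$. Suppose that $r\in E$ is not conjugate into $V$. Since $V$ is torsion-free, the stabilizer of the axis of $r$ in the Bass--Serre tree of the HNN extension $E$ is infinite cyclic. So $r$ has a maximal root, which is unique up to inversion, and distinct powers of $r$ are not conjugate. We need two known results.

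\begin{theorem}[Chen, Lodha {\cite[Theorem F]{CL}}]\label{thmCL}
Let $r$ be a cyclically reduced element of length at least $2$ in a free product of two countable left-orderable groups. If $r$ is not a proper power, there are an action of the free product on $\R$ by increasing homeomorphisms and a point $x=xr$ whose images under the non-empty syllable prefixes of $r$ are pairwise distinct.
\end{theorem}

\begin{theorem}[Antol\'in, Dicks, \v{S}uni\'c \cite{ADS}]\label{thmADS}
If $R$ is a free factor of a left-orderable group $S$, then the coset space $R\backslash S$ has an $S$-invariant total order.
\end{theorem}

\begin{lemma}\label{lemconvex}
If $r\in E$ is neither conjugate into $V$ nor a proper power, then $\langle r\rangle\backslash E$ has an $E$-invariant total order.
\end{lemma}

\begin{proof}
If $r\sim t^{\pm1}$, this is Theorem~\ref{thmADS}. Otherwise assume that $r$ is cyclically reduced, take $x$ as in Theorem~\ref{thmCL}, and let $S$ be its stabilizer. Then $S$ is the fundamental group of a graph of groups with trivial edge groups, whose edges are the points of $xE$. The element $r$ is represented by a loop that crosses some edge exactly once. Hence $\langle r\rangle$ is a free factor of $S$. Combine the order on $S\backslash E=xE$ lexicographically with an invariant order on $\langle r\rangle\backslash S$.
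\end{proof}

\begin{notation}\label{notwalk}
Let $r=t^{\eps_1}v_1\cdots t^{\eps_m}v_m$ be cyclically reduced, where $m\geqslant1$, $\eps_i=\pm1$ and $v_i\in V$. Let $\Omega$ be an ordered $E$-set containing a point $x$ with stabilizer $\langle r\rangle$.

If a letter $t$ is applied to a point $p$, we call $p$ the \emph{height} of this letter. If a letter $t^{-1}$ is applied to $p$, its height is $pt^{-1}$. Applying the word $r$ to $x$ assigns heights to its $m$ letters $t^{\pm1}$. They are pairwise distinct, because these letters correspond to consecutive edges of the axis of $r$, which are inequivalent under $\langle r\rangle$.

The \emph{window} $I_1$ of $r$ is the closed interval between the smallest and the largest of these heights. We put $I_{-1}:=I_1t$, so that $t^{\eps}$ maps $I_\eps$ onto $I_{-\eps}$.
\end{notation}

\begin{definition}
Let $z=t^{\eps_1}v_1\cdots t^{\eps_k}v_k$ be a word with $k\geqslant 1$, not necessarily reduced. A \emph{walk} for $z$ is a family of points $p_i\in I_{\eps_i}$ $(i\in\Z/k)$. It is \emph{descending} if $p_{i+1}\leqslant p_it^{\eps_i}v_i$ for all $i$, and \emph{ascending} if $p_{i+1}\geqslant p_it^{\eps_i}v_i$ for all $i$. It is \emph{monotone} if it is descending or ascending, and \emph{exact} if it is both.
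\end{definition}

For example, suppose that $z$ is applied to some point and all its letters receive heights in the window. This gives a monotone walk, because only the step from $p_k$ back to $p_1$ can fail to be an equality.

\begin{proposition}\label{propwalk}
In the situation of Notation~\ref{notwalk}, let $z$ be a consequence of $r$ of degree $d$. If $z$ has a monotone walk, then this walk is exact and $z\sim r^d$.
\end{proposition}

\begin{proof}
After reversing the order of $\Omega$ if necessary, the walk is descending. We use induction on the number $n$ of conjugates of $r^{\pm1}$ in an expression of $z$ of degree $d$. If $n=0$, then $z=1$ and $d=0$, and a single strict inequality in the walk would give $p_1<p_1z=p_1$.

Let $n\geqslant1$. The expression gives a map to $K(V,1)\vee S^1$ from a sphere $S$ with boundary components $\partial_0,\dots,\partial_n$. In the boundary orientation, $\partial_0$ reads $z$ and $\partial_i$ reads $r^{-\delta_i}$, where $\delta_i=\pm1$ and $\sum\delta_i=d$. Make the map transverse to the midpoint of the circle $t$. The preimage of this point contains disjoint arcs, which join the letters $t^{\pm1}$ on $\partial S$ in pairs with opposite exponents. We ignore closed curves and arcs with both ends on $\partial_0$. Each end of an arc has a height in $I_1$. On $\partial_0$ it is given by the walk, and on the other components by Notation~\ref{notwalk}.

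\case{Case 1.} Some arc has ends of equal height on $\partial_i$ and $\partial_j$ with $i,j\geqslant1$.\\
Both ends belong to the same letter of $r$, so $i\neq j$ and $\delta_i=-\delta_j$. Cutting along the arc merges $\partial_i$ and $\partial_j$ into a component with trivial label, which we cap off. This gives an expression of degree $d$ with $n-2$ conjugates, and the induction hypothesis applies.

\case{Case 2.} Some arc has ends of equal height on $\partial_0$ and $\partial_j$.\\
Let $t^\eps$ be its letter on $\partial_0$, and let $p$ be the point which the walk reaches immediately after this letter. Let $z^*$ be the cyclic permutation of $z$ that starts there. Let $\rho$ be the cyclic permutation of $r^{-\delta_j}$ that starts with the letter $t^{-\eps}$ at the other end of the arc. The stabilizer of $p$ is $\langle\rho\rangle$.

Cutting along the arc shows that $\rho z^*$ has an expression of degree $d-\delta_j$ with $n-1$ conjugates. Inserting the exact walk of $\rho$ at $p$ gives a descending walk for $\rho z^*$. By induction, this walk is exact and $\rho z^*\sim r^{d-\delta_j}$. Hence the original walk is exact, so $z^*$ fixes $p$ and is a power of $\rho$. As distinct powers of $r$ are not conjugate, we get $z\sim r^d$.

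\case{Case 3.} The two ends of every arc have different heights.\\
We show that this is impossible. Direct each arc towards its higher end and collapse each $\partial_i$ to a vertex $i$. We obtain a directed graph $\Gamma$ on the sphere. Call a corner \emph{mixed} if one of its two arcs is incoming and the other is outgoing. At a vertex $i\geqslant1$, the arc at the highest letter is incoming and the arc at the lowest letter is outgoing. So this vertex has at least two mixed corners.

Consider a face of a connected component of $\Gamma$. Call it \emph{empty} if it contains no vertex of $\Gamma$, and \emph{coherent} if all its corners are mixed. A face that is not coherent has at least two unmixed corners.

An empty face corresponds to a disc in $S$ whose boundary alternates between arcs and segments of $\partial S$. Identify the fundamental group based at the midpoint of $t$ with $E$, using the first half of $t$. Then the labels $g$ of the segments have product $1$. Each segment, traversed in the boundary orientation, leads from a height $h$ to a height $h'\leqslant hg$. Equality holds unless the segment lies on $\partial_0$.

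Suppose that the face is also coherent. If its boundary ran downwards along all arcs, going around once would give $h<h$. So it runs upwards along all arcs. If it avoided $\partial_0$, we would get $h>h$. Hence the face has a corner at the vertex $0$ where, in the direction of $\partial_0$, an incoming arc is followed by an outgoing one. Around a vertex there are equally many mixed corners of the two kinds. So if there are $c$ empty coherent faces, the vertex $0$ has at least $2c$ mixed corners.

If $\Gamma$ is connected, with $\mathsf v=n+1$ vertices, $\mathsf e$ arcs and $\mathsf f$ faces, then all faces are empty. Counting corners gives
\[
2\mathsf e\ \geqslant\ 2(\mathsf v-1)+2c+2(\mathsf f-c).
\]
If $\Gamma$ is disconnected, take a component that does not contain $0$ and is innermost as seen from $0$. All but one of its faces are empty, and none of these is coherent. For this component we get $2\mathsf e\geqslant2\mathsf v+2(\mathsf f-1)$. In both cases $\mathsf v-\mathsf e+\mathsf f\leqslant1$, which contradicts Euler's formula.
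\end{proof}

\subsection{Generalization of Edjvet's theorem}

Part $(a)$ of the next theorem also follows from \cite{CL}. Part $(b)$ is the central result of this section.

\begin{theorem}\label{thmHNN}
Let $V$ be left-orderable and let $r\in E=V\ast\langle t\rangle$ be not conjugate into $V$.
\begin{itemize}
\item[$(a)$] If $v\in V$ is a consequence of $r$ of degree $d$, then $v=1$ and $d=0$.
\item[$(b)$] If $\ncl{r}_E=\ncl{s}_E$, then $r\sim s^{\pm1}$.
\end{itemize}
\end{theorem}

\begin{proof}
The hypotheses involve only finitely many elements of $V$, so we may assume that $V$ is countable. After conjugation we have $r=r_0^k$, where $k\geqslant1$ and $r_0$ is as in Notation~\ref{notwalk} and is not a proper power. By Lemma~\ref{lemconvex} we can apply Proposition~\ref{propwalk} to $r_0$ and $\Omega=\langle r_0\rangle\backslash E$.

$(a)$ The word $tt^{-1}v$ has a monotone walk. Hence $v\sim r_0^{kd}$, which forces $d=0$ and $v=1$.

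$(b)$ By $(a)$, the element $s$ is not conjugate into $V$. So we may write $s=s_0^l$, where $l\geqslant 1$ and $s_0=t^{\eps_1}v_1\cdots t^{\eps_m}v_m$ is cyclically reduced and not a proper power. We will prove:
\begin{equation}\label{eqaim}
\text{$s$ is conjugate to a power of $r_0$, or $r$ is conjugate to a power of $s_0$.}
\end{equation}
This suffices. Uniqueness of roots then gives $r_0\sim s_0^{\pm1}$. Since $n_E(r_0)=0$ by $(a)$, statement \eqref{eqdeg} shows that $k$ and $l$ divide each other.

\case{Step 1.} An action on the line.\\
Let $E$ act on $[0,1]$ with a point $x$ whose stabilizer is $\langle r_0\rangle$. On $[n,n+1]$ for $n\neq0$, let $E$ act by a fixed faithful action if $n$ is even, and by its mirror image if $n$ is odd. The resulting action on $\R$ has the following property:
\begin{equation}\label{eqrich}
\begin{gathered}
\text{every $1\neq v\in V$ moves arbitrarily large points upwards}\\
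\text{and arbitrarily negative points downwards.}
\end{gathered}
\end{equation}
Let $I_1$ be the window of $r_0$ at $x$. If $s_0$ has a monotone walk, then so does $s$, and Proposition~\ref{propwalk} gives \eqref{eqaim}. From now on we assume that $s_0$ has no monotone walk.

\case{Step 2.} Two crossings.\\
Extend $\eps_i$ and $v_i$ periodically to all $i\in\Z$, and put $g_i:=t^{\eps_i}v_i$. A \emph{downward crossing} on $[i,j]$, where $i<j$, is a sequence $p_i,\dots,p_j$ with $p_{\nu+1}=p_\nu g_\nu$ such that $p_i$ lies above $I_{\eps_i}$, the point $p_j$ lies below $I_{\eps_j}$, and $p_\nu\in I_{\eps_\nu}$ for $i<\nu<j$. \emph{Upward crossings} are defined symmetrically.

Suppose that there is no downward crossing. Then, for $i<j$, the element $g_i\cdots g_{j-1}$ takes no point above $I_{\eps_i}$ to a point below $I_{\eps_j}$. By continuity, the points
\[
\bar p_j:=\inf_{i\leqslant j}\ (\max I_{\eps_i})\,g_i\cdots g_{j-1}
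\]
lie in $I_{\eps_j}$. They are periodic in $j$ and satisfy $\bar p_{j+1}\leqslant\bar p_jg_j$. So they form a descending walk, which we have excluded. Hence there is a downward crossing $(p_\nu)$ on some $[i,j]$. Likewise, there is an upward crossing $(q_\nu)$ on some $[i',j']$.

These two intervals share at most one index. Otherwise we would have $p_\nu>q_\nu$ at the first common index and $p_\nu<q_\nu$ at the last one, although the action preserves the order. The same holds for their translates by multiples of $m$. So we may assume
\[
i<j\leqslant i'<j'\leqslant i+m.
\]

\case{Step 3.} Closing up.\\
Put $p^*:=p_it^{\eps_i}$ and $q^*:=q_{i'}t^{\eps_{i'}}$, and consider the reduced words
\[
\sigma_+:=t^{\eps_{j'}}v_{j'}\cdots v_{i+m-1}t^{\eps_{i+m}},\qquad
\sigma_-:=t^{\eps_{j}}v_{j}\cdots v_{i'-1}t^{\eps_{i'}}.
\]
We keep the action of $V$ and the restriction of $t$ to $I_1$. We claim that $t$ can be redefined outside $I_1$ so that
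\begin{equation}\label{eqclose}
q_{j'}\sigma_+=p^*\qquad\text{and}\qquad p_j\sigma_-=q^*.
\end{equation}

First we extend $t|_{I_1}$ upwards so that $q_{j'}\sigma_+>p^*$. We do this piecewise linearly, one letter of $\sigma_+$ at a time. Suppose that the current point $p$ lies above the interval on which the current letter $t^\eps$ has been defined so far. This is true at the start. We may then prescribe $pt^\eps=p'$ for any sufficiently large $p'$. Let $v$ be the following coefficient.
\begin{itemize}
\item If the next letter is $t^{\eps}$, choose $p'$ with $p'v>p$.
\item If the next letter is $t^{-\eps}$, then $v\neq1$, and by \eqref{eqrich} we can choose $p'$ with $p'v>p'$.
\item If there is no next letter, choose $p'>p^*$.
\end{itemize}
In the first two cases, $p'v$ lies above the interval on which the next letter is defined, so the construction continues.

We obtain a homeomorphism $t_0^+$ from $[\max I_1,\infty)$ onto $[\max I_{-1},\infty)$ for which $q_{j'}\sigma_+>p^*$, no matter how $t$ is defined below $I_1$. The point $p^*$ lies above $I_{-\eps_i}$, so the same construction applies to $p^*$ and $\sigma_+^{-1}$. It gives $t_1^+$ with $p^*\sigma_+^{-1}>q_{j'}$, that is, $q_{j'}\sigma_+<p^*$. Symmetrically, there are extensions $t_0^-$ and $t_1^-$ below $I_1$ for which $p_j\sigma_-<q^*$ and $p_j\sigma_->q^*$ respectively, no matter how $t$ is defined above $I_1$.

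For $(\lambda,\mu)\in[0,1]^2$, let $t$ act as $(1-\lambda)t_0^++\lambda t_1^+$ above $I_1$ and as $(1-\mu)t_0^-+\mu t_1^-$ below $I_1$. The numbers $q_{j'}\sigma_+-p^*$ and $p_j\sigma_--q^*$ depend continuously on $(\lambda,\mu)$. The first has opposite signs on the sides $\lambda=0$ and $\lambda=1$, and the second has opposite signs on the sides $\mu=0$ and $\mu=1$. By the Poincar\'e--Miranda theorem they have a common zero. This proves \eqref{eqclose}.

\case{Step 4.} Exchanging the roles of $r$ and $s$.\\
The passages from $p^*$ to $p_j$ and from $q^*$ to $q_{j'}$ use $t$ only on $I_1$, so they persist in the new action. Together with \eqref{eqclose}, they give a fixed point $y$ of $s_0$. When $s_0$ is applied to $y$, its letter number $j'$ has height above $I_1$ and its letter number $j$ has height below $I_1$. The heights of $r_0$ at $x$ have not changed.

Let $\Omega':=\langle s_0\rangle\backslash E$ be ordered by Lemma~\ref{lemconvex}, with base point $y'$. Let $E$ act diagonally on $\R\times\Omega'$, ordered lexicographically. The point $(y,y')$ has stabilizer $\langle s_0\rangle$, and the corresponding window of $s_0$ contains $I_1\times\Omega'$. Applying $r$ to $(x,y')$ therefore gives a monotone walk for $r$ in this window. Since $r$ is a consequence of $s_0$, Proposition~\ref{propwalk} yields \eqref{eqaim}.
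\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfree}]
Let $r$ be cyclically reduced of length at least $2$, with a syllable in $X_j$. Let $\iota\colon X\to X\ast\langle t\rangle$ conjugate $X_j$ by $t$ and fix the other factors. Then $\iota(r)$ is not conjugate into $X$, and killing $t$ gives a left inverse of $\iota$. So Theorem~\ref{thmHNN} implies $(a)$. It also implies
\begin{equation}\label{eqnzero}
n_X(r)=0\quad\text{for every $r\in X$ that is not conjugate into a factor.}
\end{equation}
For $(b)$ we apply Lemma~\ref{lemtransfer}. Condition (1) follows from the retractions $X\to X_j$, and (2) is \eqref{eqnzero}. For (3), by $(a)$ we only have to consider two non-trivial elements of factors that have the same normal closure. The retractions show that they lie in the same factor and have the same normal closure there.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

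Throughout this section, $H=G\ast_{u=w}B$ is as in Main Theorem~\ref{main}. For both types, $G$ and $B$ are left-orderable, and $n_B(w)=0$ by \eqref{eqnzero}. For type $(ii)$, the roles of $G$ and $B$ may be exchanged in all statements.

\subsection{Elements of the factors}

\begin{lemma}\label{lemfactor}
Let $x\in G$, and let $k\geqslant0$ be the order of $u$ in $G/\ncl{x}_G$, where $0$ stands for infinite order.
\begin{itemize}
\item[$(a)$] We have $G\cap\ncl{x}_H=\ncl{x}_G$ and $B\cap\ncl{x}_H=\ncl{w^k}_B$.
\item[$(b)$] We have $n_H(x)=n_G(x)$.
\item[$(c)$] An element of $G$ that is conjugate to $x$ in $H$ is conjugate to $x$ in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ By \eqref{eqdeg}, the element $w$ has order $k$ in $B/\ncl{w^k}$. Hence $H/\ncl{x}$ is the amalgam of $G/\ncl{x}$ and $B/\ncl{w^k}$ along $u=w$.

$(b)$ In $G':=G/[x,G]$, the element $x$ generates a central subgroup $Y$ of order $n_G(x)$. We have $u^k=x^i$ in $G'$ for some $i$, where we take $i=0$ if $k=0$. Put $B':=(B\times Y)/\ncl{(w^k,x^{-i})}$. By \eqref{eqdeg}, the subgroup of $B'$ generated by $w$ and $Y$ is $(\Z\times Y)/\langle(k,x^{-i})\rangle$. This is also the subgroup of $G'$ generated by $u$ and $Y$. The amalgam of $G'$ and $B'$ over this subgroup is a quotient of $H$ in which $x$ is central of order $n_G(x)$. So $n_G(x)$ divides $n_H(x)$. The converse divisibility is clear.

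$(c)$ This follows from the conjugacy theorem for amalgams, because distinct powers of $w$ are not conjugate in $B$.
\end{proof}

\subsection{Reduction to a new group}

\begin{notation}\label{notnew}
Let $V:=G\ast B$ and $E:=V\ast\langle t\rangle\ast\langle e\rangle$. We define a homomorphism $\iota\colon V\to E$ by $\iota(g)=t^{-1}gt$ for $g\in G$ and by the following rule on $B$.
\begin{itemize}
\item For type $(i)$, put $\iota(a)=a$ and $\iota(b)=be$.
\item For type $(ii)$, number the factors so that $w$ begins in $B_1$. Let $\iota$ fix $B_1$, and put $\iota(g)=e^{-1}ge$ for $g\in B_2$.
\end{itemize}
Let $\widehat H:=\langle E\mid t^{-1}ut=\iota(w)\rangle$. This is an HNN extension of $V\ast\langle e\rangle$. The map $\iota$ induces a homomorphism $\iota\colon H\to\widehat H$, and killing $t$ and $e$ gives a left inverse $\pi\colon\widehat H\to H$.
\end{notation}

By a \emph{word} we now mean a product of elements of $V$ and of \emph{letters} $t^{\pm1}$, $e^{\pm1}$.

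\begin{definition}
An epimorphism $\psi\colon H\to L$ onto a left-orderable group is \emph{admissible} if $\psi(u)=1$ and the prefixes of $\iota(w)$ that precede its letters $e^{\pm1}$ have pairwise distinct images $p_1,\dots,p_k$ under $\psi\pi$.
\end{definition}

To find admissible epimorphisms we use the following results of Howie. Part $(a)$ was also proved by S.~Brodskii and by H.~Short.

\begin{theorem}\label{thmHowie}
Let $X_1$, $X_2$ be locally indicable, let $z\in X_1\ast X_2$ be cyclically reduced of length at least $2$ and not a proper power, and put $Q:=(X_1\ast X_2)/\ncl{z}$.
\begin{itemize}
\item[$(a)$] The groups $X_1$ and $X_2$ embed into $Q$ \emph{\cite[Theorem 4.3]{How81}}.
\item[$(b)$] The group $Q$ is locally indicable \emph{\cite[Theorem 4.2]{How82}}.
\item[$(c)$] No proper non-empty subword of $z$ consisting of whole syllables is trivial in $Q$ \emph{(\cite{How82}; see also \cite[Theorem 4.1]{GMW})}.
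\end{itemize}
\end{theorem}

\begin{lemma}\label{lemadm}
Let $r\in H$. For type $(i)$, we can choose the basis $a,b$ so that the epimorphism $\psi\colon H\to\Z$ with $\psi(a)=1$ and $\psi(b)=\psi(G)=0$ is admissible and kills $r$. For type $(ii)$, some admissible epimorphism kills $r$, possibly after exchanging $G$ and $B$.
\end{lemma}

\begin{proof}
Consider type $(i)$. The substitutions $(a,b)\mapsto(ba,b)$ and $(a,b)\mapsto(a,ab)$ fix $[a,b]$, and they induce generators of $\mathrm{SL}_2(\Z)$. So we may assume that the image of $r$ in $H/\ncl{G}=\Z^2$ is a power of $b$. Since $\iota(w)=a^{-1}e^{-1}b^{-1}abe$, we have $p_1=-1$ and $p_2=0$.

Consider type $(ii)$. The groups $\bar G:=G/\ncl{u}$ and $\bar B:=B/\ncl{w}$ are locally indicable. By Theorem~\ref{thmHowie}$(c)$, an epimorphism from $H/\ncl{u}=\bar G\ast\bar B$ onto a left-orderable group is admissible if it is injective on $\bar B$. Let $\bar r$ be the image of $r$ in $\bar G\ast\bar B$. If $\bar r$ is conjugate into $\bar G$, take $L=\bar B$. If $\bar r$ is conjugate into $\bar B$, exchange $G$ and $B$. Otherwise let $\bar r_0$ be the maximal root of $\bar r$, and take $L=(\bar G\ast\bar B)/\ncl{\bar r_0}$. This group is locally indicable and contains $\bar B$ by Theorem~\ref{thmHowie}.
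\end{proof}

\subsection{Structure of the kernel; $\alpha$- and $\omega$-limits}

Fix an admissible epimorphism $\psi\colon H\to L$ and a total order on $L$ that is invariant under right multiplication. Put $M:=\ker(\psi\pi)\leqslant\widehat H$, and let $V_0$ be the kernel of $V\to L$. For $y\in L$, choose a preimage $v_y\in V$, and put $t_y:=v_ytv_y^{-1}$ and $e_y:=v_yev_y^{-1}$. The kernel of $E\to L$ is the free product of $V_0$ and the free group on all $t_y$ and $e_y$.

If a word $\rho$ lies in this kernel, let $\rho_y$ be $v_y\rho v_y^{-1}$, rewritten in these generators. A letter $t^{\pm1}$ or $e^{\pm1}$ of $\rho$ whose prefix maps to $p\in L$ becomes $t_{yp}^{\pm1}$ or $e_{yp}^{\pm1}$. Writing $w_y:=\iota(w)_y$, we obtain the presentation
\[
M=\langle V_0,\ t_y,\ e_y\ (y\in L)\mid t_y^{-1}u_yt_y=w_y\ (y\in L)\rangle.
\]
We denote the relation with index $y$ by $R_y$. Here $1\neq u_y\in V_0$, and the letters of $w_y$ are $e_{yp_1}^{\pm1},\dots,e_{yp_k}^{\pm1}$. Each of these generators occurs exactly once.

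Minima and maxima of finitely many order automorphisms of $L$ are again order automorphisms. This applies to $m^-(y):=\min_iyp_i$ and $m^+(y):=\max_iyp_i$. The following definition adapts the limits used in \cite{BS,Fel20}.

\begin{definition}
For $y\in L$ we put
\[
\alpha(t_y)=\omega(t_y):=y,\qquad\alpha(e_{m^-(y)}):=y,\qquad\omega(e_{m^+(y)}):=y.
\]
If $\rho$ contains a letter, then $\alpha(\rho_y)$ is the minimum of $\alpha$, and $\omega(\rho_y)$ the maximum of $\omega$, over the letters of $\rho_y$.
\end{definition}

We will use three immediate properties.
\begin{itemize}
\item Every generator $g\in\{t_y,e_y\}$ satisfies $\omega(g)\leqslant\alpha(g)$.
\item Every letter $g$ of $R_y$ satisfies $\omega(g)\leqslant y\leqslant\alpha(g)$. Equality holds on the left only for $t_y$ and $e_{m^+(y)}$, and on the right only for $t_y$ and $e_{m^-(y)}$.
\item The maps $y\mapsto\alpha(\rho_y)$ and $y\mapsto\omega(\rho_y)$ are order automorphisms of $L$.
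\end{itemize}

\begin{notation}
Let $U\subseteq L$ be upward closed and $D\subseteq L$ downward closed. Let $M(U,D)$ be the group presented by $V_0$, the generators $g$ with $\alpha(g)\in U$ and $\omega(g)\in D$, and the relations $R_y$ with $y\in U\cap D$. We abbreviate half-lines by $\geqslant y$, $<y$, and so on. Further, let $Z=\langle\zeta\rangle$ be infinite cyclic and put $\widetilde M(U,D):=M(U,D)\times Z$. The factor $Z$ will record degrees.
\end{notation}

\begin{lemma}\label{lemstructure}
\begin{itemize}
\item[$(a)$] If $y\in U$, then $M(U,\leqslant y)=M(U,<y)\ast\langle t_y\rangle$. If $y\in D$, then $M(\geqslant y,D)=M(>y,D)\ast\langle t_y\rangle$.
\item[$(b)$] If $U\subseteq U'$, $D\subseteq D'$ and $\mathcal R\subseteq\widetilde M(U,D)$, then the canonical map $\widetilde M(U,D)/\ncl{\mathcal R}\to\widetilde M(U',D')/\ncl{\mathcal R}$ is injective.
\item[$(c)$] All groups $M(U,D)$ are left-orderable and contain $V_0$.
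\end{itemize}
\end{lemma}

\begin{proof}
For $(a)$, use $R_y$ to eliminate $e_{m^+(y)}$, respectively $e_{m^-(y)}$.

For $(b)$, by symmetry it suffices to treat $U=U'$. Add to $M(U,D)$ all new generators, but only finitely many of the new relations $R_y$. These relations, taken in decreasing order of $y$, eliminate the new generators $e_{m^+(y)}$. The result is the free product of $M(U,D)$ and a free group, which retracts onto $M(U,D)$. Since $M(U,D')$ is the direct limit of these groups, $(b)$ follows.

The same description for $M(U,\emptyset)=V_0$ proves $(c)$.
\end{proof}

\subsection{Wide elements}

\begin{definition}
Let $r\in\ker\psi$. Among all words that represent a conjugate of $\iota(r)$ in $\widehat H$, consider those with the fewest letters $t^{\pm1}$. Among these, a word with the fewest letters $e^{\pm1}$ is called a \emph{minimal word} of $r$. We call $r$ \emph{wide} if it has a minimal word $\rho$ that contains a letter and satisfies $\alpha(\rho_y)\leqslant\omega(\rho_y)$ for all $y\in L$.
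\end{definition}

\begin{lemma}\label{lemwide}
If $r\in\ker\psi$ is not conjugate into $G$ or $B$, then $r$ is wide. For type $(i)$ and $\psi$ as in Lemma~\ref{lemadm}, the element $r$ is wide unless it is conjugate into $G$ or $\langle b\rangle$.
\end{lemma}

\begin{proof}
Let $r=g_1b_1\cdots g_nb_n$ with $n\geqslant1$, $g_i\in G\setminus\langle u\rangle$ and $b_i\in B\setminus\langle w\rangle$. Then $\iota(r)=\prod_it^{-1}g_it\,\iota(b_i)$ is cyclically reduced in the HNN extension $\widehat H$. So for a minimal word $\rho$, each $\rho_y$ contains a letter $t_z^{\pm1}$. This gives $\alpha(\rho_y)\leqslant z\leqslant\omega(\rho_y)$.

Now consider type $(i)$, and let $r\in F(a,b)$ be cyclically reduced and not conjugate to a power of $w$ or of $b$. Then $\rho:=\iota(r)$ is cyclically reduced with respect to $e$ in $V\ast\langle e\rangle$. It is not conjugate there into an associated subgroup of the HNN extension. By Collins' lemma, $\rho$ is therefore a minimal word. As $\psi(r)=0$, the word $r$ contains two letters $b^{\pm1}$ separated by a non-zero power of $a$. So $\rho_y$ involves generators $e_z$ and $e_{z'}$ with $z<z'$. We get $\alpha(\rho_y)\leqslant\alpha(e_z)=z+1\leqslant z'=\omega(e_{z'})\leqslant\omega(\rho_y)$.
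\end{proof}

For the rest of this subsection, let $r$ be wide, and let $\rho$ be a minimal word as in the definition. We write $\alpha_y:=\alpha(\rho_y)$, $\omega_y:=\omega(\rho_y)$ and $W_y:=M(\geqslant\alpha_y,\leqslant\omega_y)$.

\begin{lemma}\label{lemessential}
If $\alpha_y\in U$, then $\rho_y$ is not conjugate into $M(U,<\omega_y)$ within $M(U,\leqslant\omega_y)$. If $\omega_y\in D$, then $\rho_y$ is not conjugate into $M(>\alpha_y,D)$ within $M(\geqslant\alpha_y,D)$.
\end{lemma}

\begin{proof}
By symmetry we only prove the first claim. Put $z:=\omega_y$, $K:=M(U,<z)$ and $f:=e_{m^+(z)}$. Then $M(U,\leqslant z)$ is an HNN extension of $K\ast\langle f\rangle$, with stable letter $t_z$ and associated subgroups $\langle u_z\rangle\leqslant K$ and $\langle w_z\rangle$. Suppose that $\rho_y$ is conjugate into $K$.

If $\rho_y$ contains $t_z^{\pm1}$, then by Britton's lemma the cyclic word $\rho_y$ contains a pinch. Replacing it by a power of $u_z$ or $w_z$ lowers the number of $t$-letters. This contradicts minimality.

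Otherwise $\rho_y$ contains $f^{\pm1}$. By Collins' lemma, $\rho_y$ is conjugate within $K\ast\langle f\rangle$ into $K$ or into $\langle w_z\rangle$. In the first case the cyclic word has a subword $f^{\pm1}gf^{\mp1}$ with $g=1$ in $K$, which can be deleted. In the second case $\iota(r)$ is conjugate in $\widehat H$ to a power of $u$, and this is a word without letters. Both cases contradict minimality.
\end{proof}

By Lemmas~\ref{lemstructure} and \ref{lemessential}, Theorem~\ref{thmHNN} applies to $\rho_y$ in both splittings of Lemma~\ref{lemstructure}$(a)$. Its part $(a)$ gives the embeddings
\begin{align}
\widetilde M(\geqslant\alpha_y,<\omega_y)&\hookrightarrow(W_y\times Z)/\ncl{\rho_y\zeta^{-1}},\label{eqtop}\\
\widetilde M(>\alpha_y,D)&\hookrightarrow\widetilde M(\geqslant\alpha_y,D)/\ncl{\rho_y\zeta^{-1}}\qquad(\omega_y\in D).\label{eqbottom}
\end{align}

\begin{lemma}\label{lemcentral}
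If $g\in W_y$ is a consequence of $\rho$ of degree $d$ in $\widehat H$, then $g$ is a consequence of $\rho_y$ of degree $d$ in $W_y$.
\end{lemma}

\begin{proof}
Fix $y_1<\dots<y_n$ in $L$. For $0\leqslant j\leqslant n$, put $N_j:=(M\times Z)/\ncl{\rho_{y_i}\zeta^{-1}\mid i\leqslant j}$. We show by induction on $n\geqslant1$:
\begin{itemize}
\item[(1)] the group $(W_{y_i}\times Z)/\ncl{\rho_{y_i}\zeta^{-1}}$ embeds into $N_n$ for all $i\leqslant n$;
\item[(2)] the group $\widetilde M(>\alpha_{y_n},L)$ embeds into $N_n$.
\end{itemize}
Put $\alpha:=\alpha_{y_n}$, $\omega:=\omega_{y_n}$, $P:=\widetilde M(\geqslant\alpha,<\omega)$, and
\[
N':=\widetilde M(L,<\omega)/\ncl{\rho_{y_i}\zeta^{-1}\mid i<n},\qquad
N'':=\widetilde M(\geqslant\alpha,L)/\ncl{\rho_{y_n}\zeta^{-1}}.
\]
Since $\alpha\leqslant\omega$, every generator and every relation of $N_n$ belongs to $N'$ or to $N''$. The common generators are those of $P$. So $N_n$ is the pushout of $N'\leftarrow P\to N''$.

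The map $P\to N''$ is injective by \eqref{eqtop} and Lemma~\ref{lemstructure}$(b)$. The map $P\to N_{n-1}$ is injective by Lemma~\ref{lemstructure}$(b)$ and, if $n>1$, by the induction hypothesis (2). It factors through $N'$, so $P\to N'$ is injective. Therefore $N_n=N'\ast_PN''$.

Now (2) follows from \eqref{eqbottom}, and (1) for $i=n$ follows from Lemma~\ref{lemstructure}$(b)$. For $i<n$, the embedding into $N_{n-1}$ given by induction factors through $N'$, which embeds into $N_n$. This completes the induction.

Every conjugate of $\rho$ in $\widehat H$ is conjugate in $M$ to some $\rho_z$. So $g\zeta^{-d}$ is trivial in $N_n$ for a suitable finite set $\{y_1,\dots,y_n\}$ that contains $y$. By (1), it lies in the normal closure of $\rho_y\zeta^{-1}$ in $W_y\times Z$. Comparing the exponents of $\zeta$ gives the claim.
\end{proof}

\begin{proposition}\label{propwide}
If $r$ is wide, then $n_H(r)=0$, and every $s\in H$ with $\ncl{r}_H=\ncl{s}_H$ is conjugate to $r^{\pm1}$.
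\end{proposition}

\begin{proof}
Put $K_y:=M(\geqslant\alpha_y,<\omega_y)$, so that $W_y=K_y\ast\langle t_{\omega_y}\rangle$. By Lemma~\ref{lemcentral} and Theorem~\ref{thmHNN}$(a)$, an element of $K_y$ that is a consequence of $\rho$ of degree $d$ in $\widehat H$ is trivial, and $d=0$. In particular $n_H(r)=0$, and so $r,s\neq1$.

Let $\sigma$ be a minimal word of $s$. It contains a letter, since $V_0\leqslant K_y$. Suppose that $\omega(\sigma_z)<\alpha(\sigma_z)$ for some $z$. Choose $y$ with $\omega_y=\alpha(\sigma_z)$. Then $\sigma_z\in K_y$, which is impossible. Hence $s$ is wide, and the situation is symmetric in $r$ and $s$.

Choose $y$ and $z$ with $\omega(\rho_y)=\omega(\sigma_z)$. By symmetry we may assume $\alpha(\rho_y)\leqslant\alpha(\sigma_z)$. Then $\sigma_z$ lies in $W_y$, and by Lemma~\ref{lemcentral} it is a consequence of $\rho_y$ there. If the inequality were strict, \eqref{eqbottom} would give $\sigma_z=1$. So $\rho_y$ and $\sigma_z$ have the same $\alpha$-limit and the same $\omega$-limit.

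We can therefore apply Lemma~\ref{lemcentral} to $s$ as well. It follows that $\rho_y$ and $\sigma_z$ have the same normal closure in $W_y$. By Theorem~\ref{thmHNN}$(b)$, they are conjugate up to inversion. Applying $\pi$ gives $r\sim s^{\pm1}$ in $H$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
We apply Lemma~\ref{lemtransfer} to $H$. For type $(i)$ we use the single subgroup $G$, and for type $(ii)$ we use $G$ and $B$.

Condition (1) is Lemma~\ref{lemfactor}$(b)$ and $(c)$. Condition (2) follows from Lemmas~\ref{lemadm} and \ref{lemwide} and Proposition~\ref{propwide}. For type $(i)$ we also need $n_H(b^k)=0$ for $k\neq0$, which holds because $b^k$ has infinite order in $H/\ncl{G}=\Z^2$.

For condition (3), assume that $G$ and $B$ have the Magnus property; for type $(i)$ the latter is automatic. Let $\ncl{r}_H=\ncl{s}_H$. By Lemma~\ref{lemadm}, some admissible epimorphism kills $r$, and hence $s$. If $r$ or $s$ is wide, Proposition~\ref{propwide} applies. Otherwise, by Lemma~\ref{lemwide}, we are in one of the following cases after conjugating and possibly exchanging $r$ and $s$.

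\case{Case 1.} The elements $r$ and $s$ both lie in $G$ or, for type $(ii)$, both lie in $B$.\\
By Lemma~\ref{lemfactor}$(a)$, they have the same normal closure in that factor. So $r\sim s^{\pm1}$.

\case{Case 2.} We have type $(i)$, $r=b^k$ with $k\neq0$, and $s\in G\cup\langle b\rangle$.\\
The images of $r$ and $s$ in $H/\ncl{G}=\Z^2$ generate the same subgroup. So $s=b^{\pm k}$.

\case{Case 3.} We have type $(ii)$, $r\in G$ and $s\in B$.\\
Lemma~\ref{lemfactor}$(a)$, applied to $r$ and to $s$, gives $\ncl{s}_B=B\cap\ncl{r}_H=\ncl{w^k}_B$ for some $k$. Hence $s\sim w^{\pm k}=u^{\pm k}$, and we are in Case 1.

\smallskip
So Lemma~\ref{lemtransfer} applies. By Theorem~\ref{thmfree}$(b)$, the Magnus property of $B\times C$ implies that of $\Z\times C$, and the two are equivalent for $B=F(a,b)$. This finishes the proof.
\end{proof}

\section{Applications and limits of the main theorem}\label{secapp}

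\begin{proof}[Proof of Corollary~\ref{corpinched}]
Let $u\in G$ and $w\in B$ generate $U$. If one of them belongs to a basis, then $G\ast_UB$ is free. Otherwise we may assume that both are cyclically reduced, and each of them involves at least two basis elements. Splitting off one of these basis elements in each factor gives an amalgam of type $(ii)$.
\end{proof}

The next corollary extends the application to systems of commutator relations in \cite{Fel20} from free to left-orderable base groups.

\begin{corollary}
Let $G$ be a left-orderable group with the Magnus property, and let $u_i$ $(i\in I)$ be non-trivial elements of $G$. Then the group $\langle G,a_i,b_i\ (i\in I)\mid[a_i,b_i]=u_i\ (i\in I)\rangle$ has the Magnus property.
\end{corollary}

\begin{proof}
The group $H$ of Main Theorem~\ref{main} is left-orderable, because it embeds into the extension $\widehat H$ of $M$ by $L$. So the claim follows by induction for finite $I$. In general, an equality of two normal closures already holds for a finite subset of $I$.
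\end{proof}

By repeated HNN extensions along cyclic subgroups, every non-trivial countable torsion-free group embeds into a torsion-free group with exactly two conjugacy classes. Such a group is simple and has the Magnus property. The construction preserves local indicability by Theorem~\ref{thmHowie}, and it preserves left-orderability by \cite{BG}. In particular, there are left-orderable groups with the Magnus property that are not locally indicable. In the examples below, $T$ is a locally indicable group with two conjugacy classes.

\begin{example}
The indicability hypothesis in Theorem~\ref{thmFel} cannot simply be deleted. Let $C$ be the non-abelian group of order $21$. Its elements of order $3$ form two mutually inverse conjugacy classes, and so do its elements of order $7$. Hence $C$ has the Magnus property. An element $c$ of order $7$ satisfies $c\in[c,C]$, so $1\in\Sigma(C)$. On the other hand, $\Sigma(T)=\emptyset$. By Lemma~\ref{lemdirect}, the group $T\times C$ has the Magnus property, but $\Z\times C$ does not. So $(T\ast_{u=[a,b]}F(a,b))\times C$ does not have it.
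\end{example}

\begin{example}
The two types cannot be merged by allowing an arbitrary locally indicable group $G$ together with an arbitrary word that is not a proper power. Let $w=ab^{-1}a^2b$ and $H=T\ast_{u=w}F(a,b)$ with $u\neq1$. Modulo $a^2$ we have $u=a$ and $u^2=1$. Since $T$ is simple and torsion-free, $T$ and $a$ become trivial. Thus $\ncl{a}_H=\ncl{a^2}_H$. But $a$ is not conjugate into $\langle w\rangle$ in $F(a,b)$, so it is not conjugate to $a^{\pm2}$ in $H$.
\end{example}

\begin{example}
Type $(i)$ does not extend to groups with torsion. The group $G=\langle u\rangle\times\Z/6$, with $u$ of infinite order, has the Magnus property by Lemma~\ref{lemdirect}. Let $g,h\in G$ have orders $2$ and $3$. In $G\ast_{u=[a,b]}F(a,b)$, both $gh$ and $ga^{-1}ha$ have normal closure $\ncl{g,h}$. They are cyclically reduced of lengths $1$ and $4$, so they are not conjugate up to inversion.
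\end{example}

This leaves torsion-free groups that are not left-orderable. Levin's conjecture \cite{Lev} asserts that a torsion-free group $V$ embeds into $(V\ast\langle t\rangle)/\ncl{r}$ whenever $r$ is not conjugate into $V$. It holds for left-orderable groups \cite{CL} and is, to our knowledge, open in general.

\begin{proposition}
Suppose that $G\ast_{u=[a,b]}F(a,b)$ has the Magnus property for every torsion-free group $G$ with the Magnus property and every $1\neq u\in G$. Then Levin's conjecture holds.
\end{proposition}

\begin{proof}
Let $(V,r)$ be a counterexample. We may assume that $V$ is countable and that $r=v_1t^{k_1}\cdots v_nt^{k_n}$ with $n\geqslant1$, all $v_i\neq1$ and all $k_i\neq0$. Let $(V',r')$ be a copy of $(V,r)$. Embed $V\ast V'\ast\langle u\rangle$ into a torsion-free group $G$ with two conjugacy classes, and substitute $a$ for $t$ in $r$ and $r'$.

In $G\ast_{u=[a,b]}F(a,b)$, the normal closure of each of the two resulting elements meets $G$ non-trivially. Both normal closures are therefore equal to $\ncl{G,a^{k_1+\dots+k_n}}$. The two elements are cyclically reduced of length $2n$. Their syllables in $G$ lie in $V$ and in $V'$ respectively, and hence in different double cosets of $\langle u\rangle$. By the conjugacy theorem for amalgams, they are not conjugate up to inversion. This contradicts the assumption.
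\end{proof}

Finally, local indicability is used for type $(ii)$ only through Theorem~\ref{thmHowie}, whose parts $(a)$ and $(c)$ are known for left-orderable factors \cite{CL,GMW}. So type $(ii)$ would extend to left-orderable factors if the group $Q$ of that theorem were always left-orderable for such factors. We do not know whether this is the case.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{GMW26}

\bibitem[AD\v{S}18]{ADS} Y.~Antol\'in, W.~Dicks and Z.~\v{S}uni\'c, Left relatively convex subgroups, in: \emph{Topological Methods in Group Theory}, London Math. Soc. Lecture Note Ser. 451 (2018), 1--18.

\bibitem[BG09]{BG} V.~V.~Bludov and A.~M.~W.~Glass, Word problems, embeddings, and free products of right-ordered groups with amalgamated subgroup, \emph{Proc. London Math. Soc.} 99 (2009), 585--608.

\bibitem[Bog05]{Bog} O.~Bogopolski, A surface groups analogue of a theorem of Magnus, \emph{Contemp. Math.} 372 (2005), 59--69.

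\bibitem[BS08]{BS} O.~Bogopolski and K.~Sviridov, A Magnus theorem for some one-relator groups, \emph{Geom. Topol. Monogr.} 14 (2008), 63--73.

\bibitem[CL25]{CL} L.~Chen and Y.~Lodha, The Wiegold problem and free products of left-orderable groups, arXiv:2510.26073.

\bibitem[DNR14]{DNR} B.~Deroin, A.~Navas and C.~Rivas, \emph{Groups, Orders, and Dynamics}, arXiv:1408.5805.

\bibitem[DH91]{DH} A.~J.~Duncan and J.~Howie, The genus problem for one-relator products of locally indicable groups, \emph{Math. Z.} 208 (1991), 225--237.

\bibitem[Edj89]{Edj} M.~Edjvet, A Magnus theorem for free products of locally indicable groups, \emph{Glasgow Math. J.} 31 (1989), 383--387.

\bibitem[Fel17]{Fel17} C.~Feldkamp, A Magnus theorem for some amalgamated products, arXiv:1701.04441.

\bibitem[Fel20]{Fel20} C.~Feldkamp, A Magnus extension for locally indicable groups, arXiv:2009.07944.

\bibitem[Fel24]{Fel24} C.~Feldkamp, Freiheitssatz for amalgamated products of free groups over maximal cyclic subgroups, \emph{J. Algebra} 649 (2024), 444--470.

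\bibitem[GMW26]{GMW} A.~Gonz\'alez, T.~Mittal and A.~Wood, One-relator products of left-orderable groups, arXiv:2611.33084.

\bibitem[How81]{How81} J.~Howie, On pairs of 2-complexes and systems of equations over groups, \emph{J. Reine Angew. Math.} 324 (1981), 165--174.

\bibitem[How82]{How82} J.~Howie, On locally indicable groups, \emph{Math. Z.} 180 (1982), 445--461.

\bibitem[How04]{How04} J.~Howie, Some results on one-relator surface groups, \emph{Bol. Soc. Mat. Mexicana} (3) 10 (2004), 255--262.

\bibitem[KK16]{KK} B.~Klopsch and B.~Kuckuck, The Magnus property for direct products, arXiv:1605.01548.

\bibitem[Lev62]{Lev} F.~Levin, Solutions of equations over groups, \emph{Bull. Amer. Math. Soc.} 68 (1962), 603--604.

\bibitem[LW17]{LW} L.~Louder and H.~Wilton, Stackings and the $W$-cycles conjecture, \emph{Canad. Math. Bull.} 60 (2017), 604--612.

\bibitem[LS77]{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

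\bibitem[Mag30]{Mag} W.~Magnus, \"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz), \emph{J. Reine Angew. Math.} 163 (1930), 141--165.

\bibitem[MKS66]{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial Group Theory}, Interscience, 1966.

\end{thebibliography}

\end{document}
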